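# An elementary proof of uniqueness of genus two Heegaard splittings for twisted torus knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriah and Sedgwick proved that the exterior of the twisted torus knot $T(7,17,10m-4)$ has a unique genus two Heegaard splitting when $m$ is sufficiently large. We give a short proof by linking numbers, thin position and cut-and-paste. It works for all $m\ge 6$ and all $m\le -5$. More generally, it works for every $T(p,q,2n)$ with $p,q\ge3$ and $|n|\ge25$ that is not a $(1,1)$-knot.

## 1. Introduction

Let $S^3=U_1\cup_T U_2$ be the genus one Heegaard splitting, and let $K_0\subset T$ be the $(p,q)$-torus knot, with $p,q\ge 3$. Let $\Delta$ be a small disk that meets $T$ transversely in one arc, which crosses two adjacent strands of $K_0$ in the same direction. Put $C=\partial\Delta$. Adding $n$ full twists along $\Delta$ gives the *twisted torus knot* $K=T(p,q,2n)$. We write $E(K)$ for its exterior.

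A *$(1,1)$-knot* is a knot that meets each solid torus of some genus one splitting of $S^3$ in one trivial arc. Morimoto, Sakuma and Yokota [MSY] proved that $T(7,17,10m-4)$ is not a $(1,1)$-knot for any integer $m$.

**Theorem.** *Let $p,q\ge3$ and $|n|\ge25$. If $K=T(p,q,2n)$ is not a $(1,1)$-knot, then $E(K)$ has exactly one genus two Heegaard splitting up to isotopy.*

Taking $n=5m-2$ gives the main theorem of Moriah and Sedgwick [MS, Theorem 4.9], with an explicit range.

**Corollary.** *If $m\ge6$ or $m\le-5$, the exterior of $T(7,17,10m-4)$ has a unique minimal genus Heegaard splitting up to isotopy, and this splitting has genus two.*

### Previous work

The only earlier proof I know is that of [MS], which gives no explicit bound on $m$. In addition to [MSY], it uses:

- hyperbolicity of $K$ and of $K\cup C$, through Thurston's theorem, the classification of satellite tunnel number one knots, and work of Culler, Gordon, Luecke and Shalen;
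- the Dehn filling theorems of Moriah–Rubinstein [MR] and Rieck–Sedgwick [RS];
- the absence of lens space surgeries on $K$, through the Ozsváth–Szabó obstruction and Morton's calculation of Alexander polynomials;
- results of Scharlemann and Wu on tangles, and the classification of generating systems of torus knot groups.

Lee [L] later proved hyperbolicity of such links in general, and Futer and Purcell [FP] made the Dehn filling theorem effective using minimal surfaces. These results bear only on the first two items.

### What is new

The proof below uses none of the four items. It keeps the outline of [MS]: move $C$ onto a given Heegaard surface, move $\Delta$ to one side, and recognize the surface. There are three simplifications.

1. A linking number argument (Lemma 3) replaces the study of lens space surgeries and weakly primitive curves.
2. Hyperbolicity is replaced by the absence of a Möbius band, which follows from a parity argument in $\mathbb Z_p*\mathbb Z_q$ (Lemma 1). A pigeonhole count then replaces the Dehn filling theorems.
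3. One lemma on pairs of pants (Lemma 4) serves both to position $\Delta$ and to recognize the surface. It replaces the tangle analysis.

The Theorem also proves Conjecture 4.16 of [MS] for $p,q\ge3$ and $|n|\ge25$.

The counting method comes from Gordon–Litherland [GL], Gordon [Go] and Rieck [R]. Bowman, Taylor and Zupan [BTZ] applied it to the same punctured annulus in order to compute bridge numbers. The thin position argument is Gabai's [Ga], and the labelling of levels in Step 2 follows Rubinstein–Scharlemann [RuS].

## 2. Notation and standard facts

From now on $K$ satisfies the hypotheses of the Theorem. In particular $K$ is knotted, so $E(K)$ has Heegaard genus at least two. For a closed curve $c\subset E(K)$, put
$$\ell(c)=|\operatorname{lk}(c,K)|.$$
A circle in $\Delta-K$ has $\ell=0$, $1$ or $2$ according to the number of points of $K\cap\Delta$ that it surrounds.

**The standard splitting.** The complex $K\cup\Delta$ collapses to $K\cup\tau$, where $\tau\subset\Delta\cap T$ is the arc between the two strands. Its exterior does not depend on $n$. For $n=0$ this exterior consists of two solid tori glued along the disk $T-N(K_0\cup\tau)$, so it is a handlebody. Hence
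$$\Sigma_0=\partial N(K\cup\Delta)$$
is a genus two Heegaard surface of $E(K)$. Isotopies of $\Delta$ will always keep it transverse to $K$, with boundary off $K$. They do not change the isotopy class of $\Sigma_0$.

**An arbitrary splitting.** Any genus two Heegaard surface $\Sigma$ of $E(K)$ divides $S^3$ into handlebodies $H\supset K$ and $W$, and $V=H\cap E(K)$ is a compression body. We call a simple closed curve on $\Sigma$

- *meridional* if it bounds a disk in $H$ meeting $K$ transversely once;
- a *copy of $C$* if it is isotopic to $C$ in $E(K)$;
- *primitive* if it meets some essential disk of $W$ transversely once.

Meridional curves have $\ell=1$, and copies of $C$ have $\ell=2$. Neither kind separates $\Sigma$, since separating curves have $\ell=0$.

We use innermost disk arguments freely, together with the following standard facts.

**(F1)** A connected, two-sided, incompressible surface in a handlebody is a disk or is $\partial$-compressible. In the exterior of a non-split link, such a surface is an annulus or is $\partial$-incompressible.

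**(F2)** The compression body $(T^2\times I)\cup(\text{1-handle})$ has a unique non-separating disk up to isotopy. An incompressible annulus joining its two boundary components is isotopic to a vertical annulus in $T^2\times I$.

**(F3)** Every genus two Heegaard splitting of a solid torus is stabilized: it has disks on opposite sides whose boundaries meet once [CG, ST].

**(F4)** Let a two-sided surface $F$ be in Morse position with respect to a sweep-out by Heegaard surfaces $\Sigma_t$. Then the intersections $F\cap\Sigma_t$ just below and just above a critical level can be taken to have disjoint projections to $\Sigma$. To see this, project along a vector field transverse both to $F$ and to the levels.

## 3. The link exterior

Let $X$ be the exterior of $K_0\cup C$, and let $\mu,\lambda$ be the meridian and longitude on $T_C=\partial N(C)$. Twisting along $\Delta$ identifies $X$ with the exterior of $K\cup C$. With suitable orientations, the meridian of $C$ in this second description is $\mu+n\lambda$. The link is non-split, since its linking number is $\pm2$.

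Let $Q=T\cap X$. This is the annulus $T\cap E(K_0)$ with two holes. Thus $\chi(Q)=-2$, and $Q$ meets $T_C$ in two curves of slope $\mu$.

**Lemma 1.**

(a) *$Q$ is incompressible and $\partial$-incompressible in $X$.*

(b) *No properly embedded Möbius band in $X$ has its boundary on $T_C$.*

*Proof.* Write $\pi_1E(K_0)=\langle x,y\mid x^p=y^q\rangle$, where $x$ and $y$ are the cores of $U_1$ and $U_2$. The curve $C$ consists of one arc in each solid torus, so it represents some $x^iy^j$. Its linking number with $K_0$ is $iq+jp=\pm2$. Since $p,q\ge3$, it follows that
$$p\nmid i\quad\text{and}\quad q\nmid j. \tag{1}$$

(a) Suppose $D$ is a compressing disk for $Q$, lying in $U_1$, say. Its boundary is not a core of the annulus $T\cap E(K_0)$, since $x^p\neq1$. It does not surround just one hole, since it would then link $C$. So it surrounds both holes, and $D$ cuts from $U_1$ a ball containing $C\cap U_1$. We can then take $i=0$, contrary to (1). Thus $Q$ is incompressible, and it is $\partial$-incompressible by (F1).

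(b) The boundary of such a band is essential in $T_C$, since $S^3$ contains no projective plane. Let its slope be $a\mu+b\lambda$. It is homologous in $X$ to twice the core of the band, so $a$ is even and hence $b$ is odd. In $E(K_0)$ it is homotopic to $C^b$. Therefore $(x^iy^j)^b$ is a square in the quotient $\mathbb Z_p*\mathbb Z_q$ of the knot group.

By (1), this word is cyclically reduced of length $2|b|\equiv2\pmod4$. But the cyclically reduced length of a square in a free product of two groups is at most $1$ or is divisible by $4$. ∎

**Lemma 2.** *Let $S\subset X$ be a connected, orientable, properly embedded surface with $\chi(S)<0$, whose boundary consists of $k$ curves of slope $a\mu+b\lambda$ on $T_C$. Suppose that $S$ is transverse to $Q$, that their boundaries meet minimally, and that every arc of $S\cap Q$ is essential in $Q$. Then*
$$k|b|\le12\,|\chi(S)|.$$

*Proof.* There are $k|b|$ arcs of intersection. By Lemma 1(a), they are also essential in $S$.

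Disjoint, pairwise non-parallel essential arcs extend to an ideal triangulation, which has $3|\chi|$ edges. So our arcs fall into at most $3|\chi(S)|$ parallelism classes in $S$. They fall into at most $4$ classes in $Q$, because at least two of the six edges of an ideal triangulation must meet the two boundary curves on $\partial N(K_0)$. It therefore suffices to show that no two arcs $e,e'$ are parallel in both surfaces.

Suppose they are, and let $R_S\subset S$ and $R_Q\subset Q$ be the rectangles between them. By passing to a closer pair, we may assume that the rectangles have no other arc in common. Remove circles of $R_S\cap R_Q$ by disk swaps. Then $R_S\cup R_Q$ is a properly embedded annulus or Möbius band with boundary on $T_C$. By Lemma 1(b), it is an annulus.

Choose flat coordinates on $T_C$ in which $\partial S$ is horizontal and $\partial Q$ is vertical. Let $u_i\subset\partial S$ and $v_i\subset\partial Q$ be the sides of the rectangles leaving the $i$-th endpoint of $e$, regarded as vectors.

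Orient $S$ and $Q$. Exactly one of $u_1,u_2$ agrees with the orientation of $\partial S$, and exactly one of $v_1,v_2$ agrees with that of $\partial Q$. Also, $\partial S$ and $\partial Q$ cross with opposite signs at the two ends of $e$. These three sign changes show that the frames $(u_1,v_1)$ and $(u_2,v_2)$ have opposite orientations.

The boundary curves of the annulus have classes $u_1-v_1$ and $u_2-v_2$. So one has positive slope and the other has negative slope in our coordinates. This is impossible for disjoint curves on a torus. ∎

## 4. Disks, annuli and pairs of pants

In this section $\Sigma$ is any genus two Heegaard surface of $E(K)$. The hypothesis that $K$ is not a $(1,1)$-knot gives:

$$\text{No meridional curve is primitive.}\tag{2}$$

Indeed, suppose that $\delta\subset H$ meets $K$ once and that $\partial\delta$ is primitive. By (F2), $\delta\cap V$ is vertical. Moving $N(\delta)$ from $H$ to $W$ then gives two solid tori, each meeting $K$ in a trivial arc.

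**Lemma 3.**

(a) *Let $c$ be a meridional curve or a copy of $C$. If $c$ misses an essential disk $E\subset W$, then $c$ is a longitude of a solid torus obtained by cutting $W$ along $E$. In particular, $c$ is primitive.*

(b) *Every essential disk of $W$ meets every meridional curve and every essential disk of $V$.*

(c) *Every copy of $C$ meets every essential disk of $V$.*

*Proof.* (a) Cutting $W$ along $E$ gives one or two solid tori, and $c$ lies on the boundary of one of them. Its winding number there divides $\ell(c)$, which is $1$ or $2$. If the winding number were $2$, then $c$ would be a copy of $C$ bounding a Möbius band in $W$, contrary to Lemma 1(b). So it is $1$.

(b) The claim for meridional curves follows from (a) and (2). Now let $D\subset V$ be an essential disk. It cuts $H$ into a solid torus with core $K$ and, if $D$ separates, a second solid torus with core $J$.

We first show that $J$ is knotted, by a standard argument (compare [MoS] and [MS]). If $J$ were unknotted, then $\Sigma$ would be a genus two Heegaard surface of the solid torus $E(J)$. By (F3), some non-separating disk of $H\cap E(J)$ would have primitive boundary. By (F2), this disk is isotopic to a meridian disk of the solid torus around $K$. That contradicts (2).

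So every solid torus cut off by $D$ is knotted. A curve on the boundary of a knotted solid torus is itself knotted unless it is trivial or a meridian there. Consequently:

> (∗) An unknotted curve on $\Sigma$ that misses $D$ has $\ell\le1$ and is disjoint from some meridional curve.

The boundary of an essential disk of $W$ is unknotted and meets every meridional curve. By (∗), it meets $D$.

(c) A copy of $C$ is unknotted and has $\ell=2$, so (∗) applies again. ∎

**Lemma 4.**

(a) *Let $A\subset W$ be a properly embedded annulus with a boundary curve $c$ that is meridional or a copy of $C$. If $c$ is not primitive, or if $A$ separates $W$, then $A$ is $\partial$-parallel.*

(b) *Let $R\subset W$ be a properly embedded pair of pants bounded by two meridional curves and a copy $c$ of $C$. If $c$ is not primitive, or if $R$ separates $W$, then $R$ is $\partial$-parallel.*

*Proof.* Both surfaces are incompressible, because their boundary curves have $\ell\ne0$. By (F1), they are $\partial$-compressible.

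(a) A $\partial$-compression turns $A$ into a disk $E$, which we push off $A$. If $E$ is inessential, then $A$ is $\partial$-parallel.

If $E$ is essential, then $c$ is primitive by Lemma 3(a), so by hypothesis $A$ separates $W$. Moreover, $A$ is a longitudinal annulus in a solid torus $U$ obtained by cutting along $E$. It is therefore parallel to both annuli of $\partial U-\partial A$. Since $A$ separates $W$, the one or two copies of $E$ in $\partial U$ lie in the same one of these annuli. The other annulus lies in $\Sigma$, so $A$ is $\partial$-parallel.

(b) A $\partial$-compression turns $R$ into one or two annuli, each retaining one boundary curve of $R$. An annulus that retains a meridional curve is $\partial$-parallel, by (a) and (2). An annulus that retains $c$ is therefore homologous to $R$ modulo $2$, so it separates if $R$ does. It too is $\partial$-parallel, by (a).

We recover $R$ from these annuli by attaching a band along an arc $\gamma\subset\Sigma$ whose interior misses them. If $\gamma$ lay in one of the solid tori of parallelism, then $R$ would lie in a solid torus in $W$. This is impossible for an incompressible pair of pants. So the solid tori are not nested, and $\gamma$ lies outside them. Together with a neighborhood of $\gamma$, they form a product region between $R$ and $\Sigma$. ∎

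## 5. Proof of the Theorem

Let $\Sigma$ be a genus two Heegaard surface of $E(K)$. We show that it is isotopic to $\Sigma_0$.

### Step 1. $C$ is isotopic into $\Sigma$

We use Gabai's thin position lemma [Ga, Lemma 4.4] in its form for Heegaard surfaces (see [R] and [BGL, §2]), and recall its proof.

**Lemma 5.** *Either $C$ is isotopic into $\Sigma$, or after an isotopy $\Sigma$ meets $N(C)$ in $k\ge2$ meridian disks and $S=\Sigma\cap X$ satisfies the hypotheses of Lemma 2.*

*Proof.* Sweep out $E(K)$ by copies $\Sigma_t$ of $\Sigma$. Put $C$ in a Morse position of least *width*, where the width is the sum of $|C\cap\Sigma_t|$ over one level between each two consecutive critical levels. Since $n\ne0$, we can make $\partial Q$ transverse to the meridians of $C$. Arrange that $Q$ hangs down from the maxima of $C$, rises from the minima, and is otherwise in Morse position.

Choose a minimum of $C$ such that the next critical level above it is a maximum, and consider the levels between the two. Suppose that each one transverse to $Q$ contains an arc inessential in $Q$. An outermost such arc cuts a disk from $Q$, and the rest of the boundary of this disk runs once along a component of $C-\Sigma_t$. Call the disk *low* or *high* according as that component lies below or above $\Sigma_t$.

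There are low disks near the minimum and high disks near the maximum. So there are a low disk at a level $s$ and a high disk at a level $t\ge s$, with at most one critical level of $Q$ between them. These disks are disjoint. Push $C$ across both. This replaces two subarcs of $C$ by level arcs, and by (F4) we can move these to a common level with disjoint interiors.

If the two arcs make up all of $C$, then $C$ lies in a level. If they share no endpoint, we push the formerly high arc below the formerly low arc. If they share exactly one endpoint, we make their union monotone. Either move reduces the width, a contradiction. ∎

In the second alternative of Lemma 5, the surface $S$ has slope $\mu+n\lambda$ and $|\chi(S)|=k+2$. Lemma 2 gives
$$k|n|\le12(k+2)\le24k,$$
contrary to $|n|\ge25$. So $\Sigma$ contains a copy of $C$.

### Step 2. $\Delta$ is isotopic to a properly embedded disk in $H$

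**Case 1: some copy of $C$ is primitive.** Push this copy into $W$ and take it as $C$. Then $W\cap X$ is a compression body, so $\Sigma$ is a Heegaard surface of $X$. Sweep out $X$ by surfaces $\Sigma_t$, $0<t<1$, starting at the side containing $\partial N(K)$. Put $\Delta\cap X$ in Morse position, and write $H_t,V_t,W_t$ for the pieces determined by $\Sigma_t$.

Call a regular level *marked* if some curve of $\Delta\cap\Sigma_t$ is meridional or bounds an essential disk of $V_t$. Levels near $0$ are marked. Near $1$, all the curves miss a cocore of the 1-handle of $W_t\cap X$, so these levels are unmarked by Lemma 3(b).

Choose an unmarked level $t$ that is separated from a marked level by just one critical level. By (F4) and Lemma 3(b), no curve of $\Delta\cap\Sigma_t$ bounds an essential disk of $W_t$.

Since $\Sigma_t$ separates $K$ from $C$, some curve of $\Delta\cap\Sigma_t$ has $\ell\neq0$ and so is essential in $\Sigma_t$. Among the curves essential in $\Sigma_t$, choose one innermost in $\Delta$. It bounds a subdisk $\Delta'$. The intersection curves inside $\Delta'$ have $\ell=0$, so they surround no point of $K$, and we remove them by an isotopy.

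Now $\Delta'$ is properly embedded in $H_t$ or $W_t$. By the choice of $t$, it cannot meet $K$ in zero points or in one point. So it contains both points of $K\cap\Delta$ and lies in $H_t$. Shrinking $\Delta$ to $\Delta'$ finishes this case.

**Case 2: no copy of $C$ is primitive.** Put $C$ on $\Sigma$, and let $S=\Sigma\cap X$, a twice-punctured torus. By Lemma 3(a) and (c), $S$ is incompressible. By (F1), it is $\partial$-incompressible. Its boundary curves are longitudes of $C$, so their slope is
$$\lambda+j(\mu+n\lambda)=j\mu+(1+jn)\lambda$$
for some integer $j$.

Make $S$ and $Q$ transverse, with their boundaries meeting minimally. The two curves of $\partial S$ alternate along $\partial Q$. So an outermost inessential arc in $Q$ would join these two curves and would yield a $\partial$-compression of $S$. Hence Lemma 2 applies and gives $2|1+jn|\le24$. Since $|n|\ge25$, we get $j=0$.

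Thus $S$ and $\Delta\cap X$ have the same slope on $T_C$. Make their boundaries disjoint, and use the incompressibility of $S$ to remove trivial circles of intersection. We reach the following position:

> $\partial\Delta$ lies on $\Sigma$, the disk $\Delta$ is transverse to $\Sigma$, and $\operatorname{int}\Delta\cap\Sigma$ consists of circles, each surrounding at least one point of $K\cap\Delta$.

Among all such positions, take one with the fewest circles. No circle surrounds both points, since we could shrink $\Delta$ to it.

Suppose two circles surround the same point. The innermost two such circles cobound an annulus $A\subset\Delta\cap W$ with a meridional boundary curve. By Lemma 4(a), $A$ is parallel to an annulus $A'\subset\Sigma$. Simple closed curves in $A'$ have $\ell\le1$, so $A'$ misses $\partial\Delta$. Pushing $A'$ across $A$ reduces the number of circles, a contradiction.

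So there is at most one circle around each point. Both points lie in $H$, so either there are no circles or there is exactly one around each point. In the first case $\Delta\subset H$. In the second, $\Delta\cap W$ is a pair of pants, which is $\partial$-parallel by Lemma 4(b), and we push it into $H$.

### Step 3. $\Sigma$ is isotopic to $\Sigma_0$

Now $\Delta$ is properly embedded in $H$. Among the essential disks of $V$, choose $D$ meeting $\Delta$ in the fewest components. By Lemma 3(c), the intersection is nonempty.

A circle of $D\cap\Delta$ has $\ell=0$, so it bounds a subdisk of $\Delta$ missing $K$. An arc that does not separate the two points of $K\cap\Delta$ also cuts off such a subdisk. In either case, surgery on $D$ along an innermost or outermost such subdisk would reduce the intersection. So $D\cap\Delta$ consists of arcs separating the two points.

An outermost subdisk of $D$ therefore $\partial$-compresses $\Delta$ into disks $\delta_1,\delta_2$, each meeting $K$ once. Equivalently, $\Delta$ is the band sum of $\delta_1$ and $\delta_2$ along an arc $\gamma\subset\Sigma$.

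Let $B$ be a regular neighborhood of $\delta_1\cup\gamma\cup\delta_2$ in $H$. It is a thickening $\Delta\times I$, met by $K$ in two vertical arcs. So we may take
$$H_0=B\cup N(K)\subset H,\qquad \Sigma_0=\partial H_0,\qquad W_0=\overline{S^3-H_0}.$$

The surfaces $\Sigma$ and $\Sigma_0$ share the pair of pants $R_0=B\cap\Sigma$. For both splittings, $\partial R_0$ consists of two meridional curves and a copy of $C$. None of these three curves separates $\Sigma$, so $R=\overline{\Sigma-R_0}$ is also a pair of pants. It is properly embedded in $W_0$, and it separates $W_0$ into $W$ and $Z=\overline{H-H_0}$.

Apply Lemma 4(b) to the splitting $\Sigma_0$. It shows that $R$ is parallel into $\Sigma_0$, across either $W$ or $Z$.

If the product region were $W\cong R\times I$, we could take an essential arc $\alpha\subset R$ missing one of the meridional boundary curves. Then $\alpha\times I$ would be an essential disk of $W$ missing that curve, contrary to Lemma 3(b).

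So the product region is $Z$. Pushing $R$ across $Z$ carries $\Sigma=R_0\cup R$ to $\Sigma_0$. ∎
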